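\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{lem}{Lemma}
\newtheorem{pro}{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\CN}{\mathcal{CN}}
\newcommand{\mc}{m_{\mathrm{c}}}
\newcommand{\md}{m_{\mathrm{d}}}
\newcommand{\Pc}{P_{\mathrm{c}}}
\newcommand{\Pd}{P_{\mathrm{d}}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\sinr}{\mathrm{SINR}}

\begin{document}

\title{A Short Proof of the Power Scaling Law for Massive MIMO with Underlaid D2D Networking}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A massive MIMO uplink that shares its spectrum with a Poisson field of device-to-device (D2D) links faces infinitely many interferers whose total power has infinite mean. Lin, Heath and Andrews showed that, with $M$ antennas, perfect channel state information (CSI) and cellular power scaled as $1/M$, partial zero-forcing loses spectral efficiency if it cancels a fixed number of D2D signals, and loses none if that number grows arbitrarily slowly. This paper derives both statements from one elementary inequality that is uniform in the number of canceled signals. The proof needs no central limit theorem, Laplace functional, uniform integrability argument or Stirling approximation. It also shows that the growth condition is necessary, and that at fixed power the normalized D2D interference vanishes almost surely. The limiting channels under imperfect CSI are treated by a similar conditioning argument.
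\end{abstract}

\section{Introduction}

\subsection{Background}

A base station (BS) with a large number $M$ of antennas can separate its users by linear processing \cite{marzetta}. With perfect CSI, finitely many users can each divide their power by $M$ and still approach the rate of an isolated link without fading \cite[Prop.~1]{ngo}. A D2D underlay complicates this picture. The D2D transmitters do not reduce their power, there are infinitely many of them, and they can be arbitrarily close to the BS.

Lin, Heath and Andrews \cite{lin} determined the outcome for the partial zero-forcing (PZF) receiver. Their main result has three parts \cite[Props.~1--3]{lin}. At fixed power, interference and noise become negligible. At power scaled as $1/M$, canceling a fixed number $\md$ of D2D signals leads to an explicit limit below the interference-free rate. That rate is restored if $\md\to\infty$ and $\md=o(M)$.

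The three parts have separate proofs in \cite{lin}. The first splits the plane into a near and a far region and truncates the number of near points. The second applies the central limit theorem to each interferer, and passes to the infinite sum through a convergence lemma for shot noise, based on the Laplace functional and uniform integrability. The third applies Stirling's formula to the mean residual interference.

The closest other work is that of Jindal, Andrews and Weber \cite{jindal}, who introduced PZF in Poisson networks and found the exact laws of the gains at the filter output. These laws are used for density scaling in \cite{jindal,lee} and for the finite-$M$ lower bounds in \cite{lin}. Later studies such as \cite{xu,ghazanfari} consider finitely many D2D pairs, and \cite{xu} refers back to \cite{lin} for its large-antenna limit. We know of no other proof of the three-part result.

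\subsection{Contributions and Outcomes}

\subsubsection{A proof without a limit of the interference}
Once the filter is normalized, the law of the residual D2D interference depends on $\md$ but not on $M$. This is the lemma of \cite{jindal}, which we reprove. Our observation is that it removes the hard step of \cite{lin}: the infinite sum can be left untouched while $M$ grows, and only a Gamma variable and a finite sum have to be estimated.

\subsubsection{Spectral efficiency with perfect CSI}
Props.~\ref{pro:fixed}--\ref{pro:grow} below contain the propositions of \cite{lin} with the same numbers. Both power scaling statements follow from the single inequality \eqref{eq:main}. The loss disappears as $\md\to\infty$ because the tail of a convergent series tends to zero. We also obtain almost sure convergence in Prop.~\ref{pro:fixed} and a converse in Prop.~\ref{pro:grow}.

\subsubsection{Spectral efficiency with imperfect CSI}
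As a supplement, we derive the two limiting channels that \cite{lin} obtains with estimated CSI, including the underlay contamination term. The main proof does not use this part.

\section{Mathematical Models}

\subsection{Network Model}

We use the model of \cite{lin} with lighter notation. The BS of interest is at the origin and decodes cellular user equipment (UE) $0$. The remaining cellular UEs, in all cells, are numbered $1,\dots,n$ by increasing distance, where $n$ is fixed. The cellular positions $x_j\neq0$ may be fixed or random. The D2D transmitters form an independent homogeneous Poisson point process (PPP) of density $\lambda>0$ in the plane, at distances $r_1<r_2<\cdots$ from the BS.

The shadowing coefficients $\Xi_j^{(\mathrm c)},\Xi_i^{(\mathrm d)}$ are i.i.d., positive and independent of the positions, with finite mean $\bar\Xi$. With pathloss exponent $\alpha>2$, transmit powers $\Pc,\Pd$ and noise power $N_0$, the large-scale gains are
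\[
c_j=\frac{\Pc}{N_0}\,\Xi^{(\mathrm c)}_j\|x_j\|^{-\alpha},\qquad
a_i=\frac{\Pd}{N_0}\,\Xi^{(\mathrm d)}_i r_i^{-\alpha}.
\]
Put $s=c_0$, the signal-to-noise ratio of UE $0$, and $C=\sum_{j=1}^n c_j<\infty$. Let $\cG$ denote the collection of all positions and shadowing coefficients. Throughout, we condition on $x_0$ and $\Xi^{(\mathrm c)}_0$, so that $s$ is a positive constant. The other cellular gains may be either averaged or held fixed.

The next lemma is all that we need about the PPP.

\begin{lem}\label{lem:ppp}
Almost surely, $\sum_{i\ge1}a_i<\infty$. If $m+1>\alpha/2$, then
\[
\E\sum_{i>m}a_i=\rho(m,\alpha)\triangleq
\frac{2(\pi\lambda)^{\alpha/2}\Pd\bar\Xi\,\Gamma(m+1-\alpha/2)}{(\alpha-2)N_0\,\Gamma(m)}.
\]
\end{lem}
\begin{proof}
See Appendix~\ref{app:ppp}.
\end{proof}

\subsection{Baseband Channel Models}

Suppose the cellular UEs transmit at power $p\Pc$. In units where the noise has variance one, the BS receives
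\[
\by=\sum_{j=0}^n\sqrt{pc_j}\,\bh_ju_j+\sum_{i\ge1}\sqrt{a_i}\,\bg_id_i+\bv\ \in\mathbb{C}^M .
\]
The symbols $u_j,d_i$ and the entries of the channels $\bh_j,\bg_i$ and the noise $\bv$ are i.i.d.\ $\CN(0,1)$, independent of $\cG$. Increasing $M$ appends new entries to these vectors. Logarithms are natural.

\subsection{Receive Filters}

The PZF receiver cancels the $\mc$ nearest cellular interferers and the $\md$ nearest D2D transmitters. The pair $(\mc,\md)$ is \emph{feasible} if $\mc\le n$ and $q\triangleq\mc+\md<M$. The filter $\bw$ is the projection of $\bh_0$ onto the orthogonal complement of $\bh_1,\dots,\bh_{\mc},\bg_1,\dots,\bg_{\md}$. Define
\[
G=\|\bw\|^2=\bw^*\bh_0,\qquad
J=\sum_{j=\mc+1}^{n}c_j\frac{|\bw^*\bh_j|^2}{G},\qquad
Z=\sum_{i>\md}a_i\frac{|\bw^*\bg_i|^2}{G}.
\]
At the filter output, the signal, cellular interference, D2D interference and noise have powers
\begin{equation}\label{eq:powers}
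psG^2,\qquad pGJ,\qquad GZ,\qquad G,
\end{equation}
respectively. The signal-to-interference-plus-noise ratio and the spectral efficiency of UE $0$ are therefore
\begin{equation}\label{eq:sinr}
\sinr=\frac{psG}{1+Z+pJ},\qquad R=\E\log(1+\sinr).
\end{equation}
The following lemma is due to \cite[Lemma~1]{jindal}. We write $\mathrm{Gamma}(k)$ for the law of a sum of $k$ i.i.d.\ $\mathrm{Exp}(1)$ variables, which has mean and variance $k$.

\begin{lem}\label{lem:pzf}
Given $\cG$, we have $G\sim\mathrm{Gamma}(M-q)$ and $\|\bh_0\|^2-G\sim\mathrm{Gamma}(q)$. The ratios $|\bw^*\bh_j|^2/G$ and $|\bw^*\bg_i|^2/G$ of the uncanceled interferers are i.i.d.\ $\mathrm{Exp}(1)$ and independent of $G$.
\end{lem}
\begin{proof}
See Appendix~\ref{app:pzf}.
\end{proof}

\section{Spectral Efficiency with Perfect Channel State Information}

\subsection{Fixed Cellular Transmit Power}

\begin{pro}\label{pro:fixed}
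Let $p=1$ and fix $(\mc,\md)$. As $M\to\infty$, the four powers in \eqref{eq:powers}, divided by $M^2$, converge almost surely to $s$, $0$, $0$ and $0$. In particular, $\sinr\to\infty$ almost surely.
\end{pro}
\begin{proof}
See Appendix~\ref{app:fixed}.
\end{proof}

For the D2D interference, \cite[Prop.~1]{lin} gives convergence in probability, with a proof written for $\mc=\md=0$.

\subsection{Scaled Cellular Transmit Power}

Let $\eta_1,\eta_2,\dots$ be i.i.d.\ $\mathrm{Exp}(1)$ and independent of $\cG$, and set
\[
Z_m=\sum_{i>m}a_i\eta_i,\qquad L(m)=\E\log\Big(1+\frac{s}{1+Z_m}\Big).
\]
By Lemma~\ref{lem:ppp}, $\E[Z_0\mid\cG]=\sum_ia_i$ is finite, so $Z_0<\infty$ almost surely. By Lemma~\ref{lem:pzf}, $Z$ has exactly the law of $Z_{\md}$ for every $M$. This leads to our main estimate.

\begin{pro}\label{pro:main}
Let $p=1/M$. For every $M$ and every feasible $(\mc,\md)$,
\begin{equation}\label{eq:main}
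|R-L(\md)|\le s\Big(\frac{\mc+\md}{M}+\frac1{\sqrt M}+\E\min\Big\{1,\frac CM\Big\}\Big).
\end{equation}
The right side tends to $0$ as $M\to\infty$ whenever $\md=o(M)$. In particular, $R\to L(\md)$ for fixed $(\mc,\md)$. If $\md+1>\alpha/2$, this limit satisfies
\begin{equation}\label{eq:lb}
L(\md)\ge\log\Big(1+\frac{s}{1+\rho(\md,\alpha)}\Big).
\end{equation}
\end{pro}
\begin{proof}
See Appendix~\ref{app:main}.
\end{proof}

Since $Z_m>0$, we have $L(m)<\log(1+s)$ for every $m$. This gap is the loss caused by the underlay.

\textbf{Remark 1.} The limit displayed in \cite[Prop.~2]{lin} omits the D2D shadowing factors $\Xi_i^{(\mathrm d)}$. This is a misprint: they appear in the proof given there and in $\rho$. Our $a_i$ include them.

Because \eqref{eq:main} is uniform, it also applies when $\md$ changes with $M$.

\begin{pro}\label{pro:grow}
Let $p=1/M$, and let the feasible pair $(\mc,\md)$ depend on $M$. Then $R\to\log(1+s)$ as $M\to\infty$ if and only if $\md\to\infty$ and $\md=o(M)$.
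\end{pro}
\begin{proof}
The $Z_m$ are the tails of an almost surely convergent series, so $Z_m\downarrow0$ and $L(m)\uparrow\log(1+s)$. Together with \eqref{eq:main}, this proves sufficiency.

For necessity, drop $J$ from \eqref{eq:sinr} and apply Jensen's inequality to $G$, which is independent of $Z$:
\[
R\le\E\log\Big(1+\frac{s(1-q/M)}{1+Z}\Big)
\le\min\Big\{L(\md),\ \log\big(1+s(1-q/M)\big)\Big\}.
\]
Thus $R$ stays bounded away from $\log(1+s)$ along any subsequence on which $\md$ is bounded, or on which $\md/M$ is bounded away from $0$.
\end{proof}

\textbf{Remark 2.} Sufficiency is \cite[Prop.~3]{lin}. The proof there lets $\md$ grow in a limit derived for fixed $\md$, a step that \eqref{eq:main} justifies. One could instead start from the finite-$M$ Jensen bound \cite[Prop.~4]{lin}. That route still needs the formula for $\rho$ and its asymptotics, and it does not identify the limit for fixed $\md$.

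\textbf{Remark 3.} Apart from \eqref{eq:lb}, the PPP enters only through $\sum_ia_i<\infty$. All the other statements hold for any almost surely summable sequence of positive D2D gains that is independent of the cellular gains and the fading.

\section{Spectral Efficiency with Imperfect Channel State Information}

As in the asymptotic analysis of \cite{lin}, take $\mc=\md=0$. Let $T$ be the pilot length, and let $\cP\ni0$ be the set of cellular UEs that use the pilot of UE $0$. Correlating the training signal with this pilot gives
\[
\hat\bw=\sum_{j\in\cP}\sqrt{Tpc_j}\,\bh_j+\chi\sum_{i\ge1}\sqrt{a_i}\,\bg_i\tilde d_i+\tilde\bv ,
\]
a positive multiple of the linear minimum mean squared error estimate of $\bh_0$. Here $\chi=1$ if the D2D links are active during training and $\chi=0$ otherwise. The symbols $\tilde d_i$ and the entries of $\tilde\bv$ are further independent $\CN(0,1)$ variables. Put $U=\sqrt T\sum_{j\in\cP}c_ju_j$.

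\begin{pro}\label{pro:csi}
Condition on $\cG$ and let $M\to\infty$.
\begin{enumerate}
\item[(a)] If $p=1$ and $\chi=1$, then $\hat\bw^*\by/M\to U+\sum_ia_i\tilde d_i^{\,*}d_i$ almost surely.
\item[(b)] If $p=1/\sqrt M$ and $\chi=0$, then, given the symbols, $\hat\bw^*\by/\sqrt M$ converges in distribution to $U+(1+\sum_ia_i|d_i|^2)^{1/2}\nu$, where $\nu\sim\CN(0,1)$ is independent of the symbols.
\end{enumerate}
The mutual information between $u_0$ and the limiting output is at least
\begin{equation}\label{eq:csi}
\log\Big(1+\frac{Ts^2}{T\sum_{j\in\cP\setminus\{0\}}c_j^2+V}\Big),
\end{equation}
where $V=\sum_ia_i^2$ in case (a) and $V=1+\sum_ia_i$ in case (b).
\end{pro}
\begin{proof}
See Appendix~\ref{app:csi}.
\end{proof}

Averaging \eqref{eq:csi} over $\cG$ gives the spectral efficiencies of \cite[Lemma~2 and Prop.~6]{lin}, which are also derived there for the limiting channel. The series in (a) is the underlay contamination. It does not shrink with $\Pc$, so in that case \eqref{eq:csi} tends to $0$ as $\Pc\to0$.

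\section{Conclusions}

We have reduced the power scaling law for a D2D underlaid massive MIMO uplink to the exact PZF gain distributions and one Lipschitz estimate. The estimate separates the two effects of canceling $\md$ signals. A fraction of about $\md/M$ of the array gain is spent, and the D2D interference is cut to the tail $Z_{\md}$. The interference-free rate is reached exactly when both vanish. The argument relies on the rotational invariance of i.i.d.\ Rayleigh fading, and spatially correlated channels would need a substitute for Lemma~\ref{lem:pzf}.

\appendix

\subsection{Proof of Lemma \ref{lem:ppp}}\label{app:ppp}

This is the computation of \cite[App.~B]{lin} in a convenient variable; a series form appears in \cite[Lemma~2]{jindal}. The numbers $t_i=\pi\lambda r_i^2$ form a unit-rate Poisson process on $(0,\infty)$ \cite{kingman}. Hence, for $m\ge1$, we have $t_m\sim\mathrm{Gamma}(m)$, and given $t_m$ the later points form a unit-rate Poisson process on $(t_m,\infty)$. With $\kappa=(\pi\lambda)^{\alpha/2}\Pd\bar\Xi/N_0$,
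\[
\E\Big[\sum_{i>m}a_i\Bigm|t_m\Big]=\kappa\int_{t_m}^\infty t^{-\alpha/2}\,\mathrm dt=\frac{2\kappa}{\alpha-2}\,t_m^{1-\alpha/2}<\infty .
\]
Taking $m=1$ shows that $\sum_ia_i<\infty$ almost surely. If $m+1>\alpha/2$, then $m\ge1$ and $\E\,t_m^{1-\alpha/2}=\Gamma(m+1-\alpha/2)/\Gamma(m)$, which gives $\rho(m,\alpha)$.

\subsection{Proof of Lemma \ref{lem:pzf}}\label{app:pzf}

Condition on $\cG$ and the $q$ canceled channels, which almost surely span a $q$-dimensional subspace. In an orthonormal basis adapted to this subspace, $\bh_0$ still has i.i.d.\ $\CN(0,1)$ coordinates, and $\bw$ keeps $M-q$ of them. This gives the two Gamma laws.

Now condition on $\bh_0$ as well. Then $\bw/\sqrt G$ is a fixed unit vector, while the uncanceled channels are still independent standard Gaussian vectors. Their inner products with it are i.i.d.\ $\CN(0,1)$, whatever the value of $G$.

\subsection{Proof of Proposition \ref{pro:fixed}}\label{app:fixed}

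Condition on $\cG$, and let $X_M$ be any one of $\|\bh_0\|^2-G$, $J$ and $Z$. By Lemma~\ref{lem:pzf}, all the $X_M$ with $M>q$ have the law of a single nonnegative variable $X$. Its mean is at most $q$, $C$ or $\sum_ia_i$, respectively, and so is finite. For every $\epsilon>0$,
\[
\sum_{M>q}\mathbb P(X_M>\epsilon M)\le\sum_{M\ge1}\mathbb P(X>\epsilon M)\le\frac{\E X}{\epsilon}<\infty ,
\]
so $X_M/M\to0$ almost surely by the Borel--Cantelli lemma. Since $\|\bh_0\|^2/M\to1$ by the strong law of large numbers, we obtain $G/M\to1$, $J/M\to0$ and $Z/M\to0$. Substituting in \eqref{eq:powers} proves the claim.

\subsection{Proof of Proposition \ref{pro:main}}\label{app:main}

Write $g=G/M$ and $y=J/M$, so that $\sinr=sg/(1+Z+y)$. The function $\log(1+t)$ is $1$-Lipschitz on $[0,\infty)$, and therefore
\begin{align*}
\Big|\log(1+\sinr)-\log\Big(1+\frac{s}{1+Z}\Big)\Big|
&\le s\,\Big|\frac{g-1}{1+Z+y}-\frac{y}{(1+Z)(1+Z+y)}\Big|\\
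&\le s\,\big(|g-1|+\min\{1,y\}\big).
\end{align*}
The last bound does not involve $Z$. By Lemma~\ref{lem:pzf}, the second logarithm has mean $L(\md)$, the variable $G$ has mean and variance $M-q$, and $\E[J\mid\cG]\le C$. Hence
\[
\E|g-1|\le\frac{q+\sqrt{M-q}}{M},\qquad \E\min\{1,y\}\le\E\min\Big\{1,\frac CM\Big\},
\]
and taking expectations gives \eqref{eq:main}. Its right side tends to $0$ when $\md=o(M)$, because $\mc\le n$ and $\E\min\{1,C/M\}\to0$ by bounded convergence.

Finally, $z\mapsto\log(1+s/(1+z))$ is convex, and $\E Z_{\md}=\rho(\md,\alpha)$ by Lemma~\ref{lem:ppp}. Jensen's inequality gives \eqref{eq:lb}.

\subsection{Proof of Proposition \ref{pro:csi}}\label{app:csi}

By Lemma~\ref{lem:ppp}, $\sum_ia_i(|d_i|^2+|\tilde d_i|^2)$ has finite mean given $\cG$, so it is almost surely finite. Condition on $\cG$ and all the symbols. The series defining $\hat\bw$ and $\by$ then converge, and the $M$ pairs of entries $(\hat w_t,y_t)$ are i.i.d.\ and jointly circularly symmetric Gaussian, with
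\[
\gamma\triangleq\E[\hat w_t^*y_t]=pU+\chi\sum_ia_i\tilde d_i^{\,*}d_i .
\]
Part (a) is the strong law of large numbers for $\hat w_t^*y_t$.

In part (b), $\gamma=U/\sqrt M$, and the variances of $\hat w_t$ and $y_t$ satisfy $\sigma_w^2\to1$ and $\sigma_y^2\to1+\sum_ia_i|d_i|^2$. Write $\by=(\gamma/\sigma_w^2)\hat\bw+\mathbf e$. The vector $\mathbf e$ is independent of $\hat\bw$ and has i.i.d.\ Gaussian entries of variance $\sigma_e^2=\sigma_y^2-|\gamma|^2/\sigma_w^2$. Thus
\[
\frac{\hat\bw^*\by}{\sqrt M}=U\,\frac{\|\hat\bw\|^2}{M\sigma_w^2}+\frac{\|\hat\bw\|}{\sqrt M}\,\sigma_e\,\nu,
\qquad \nu=\frac{\hat\bw^*\mathbf e}{\sigma_e\|\hat\bw\|}\sim\CN(0,1).
\]
Since $\|\hat\bw\|^2/\sigma_w^2\sim\mathrm{Gamma}(M)$, the ratio $\|\hat\bw\|^2/(M\sigma_w^2)$ tends to $1$ in probability, and (b) follows.

The bound \eqref{eq:csi} is the standard worst-case noise argument \cite{medard}. Given $\cG$ alone, the limiting output is $\sqrt T s\,u_0$ plus an independent zero-mean term whose variance $N$ is the denominator in \eqref{eq:csi}. The best linear estimate of $u_0$ has error variance $N/(N+Ts^2)$. The conditional differential entropy of $u_0$ is therefore at most $\log(\pi eN/(N+Ts^2))$. Subtracting this from $\log(\pi e)$ gives \eqref{eq:csi}.

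\end{document}
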